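\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sym}{M^{\infty,\tau}_{m\otimes1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title[Exact conditions for Schr\"odinger type propagators]{Exact boundedness conditions for Schr\"odinger type propagators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fourier integral operators of Schr\"odinger type with symbols in the Sj\"ostrand class may be unbounded on $M^{p,q}$, $p\neq q$, unless the symbol decays. The known decay rates are powers, and they are optimal only for the worst phase in a class. We find the necessary and sufficient condition for each phase and each moderate weight, for all $0<p,q\le\infty$. It is the uniform $\ell^r$ summability, $1/r=|1/p-1/q|$, of the columns or of the rows of a matrix built from the phase and the weight, and it is already necessary for one elliptic operator. For an arbitrary symbol $\sigma\in S^0_{0,0}$ we show that the range of boundedness is, up to its boundary, a strip in the $(1/p,1/q)$ plane, which we compute from $|\sigma|$. The boundary is not determined by $|\sigma|$. We also give an exact criterion for boundedness $M^{p_1,q_1}\to M^{p_2,q_2}$ which allows degenerate phases.
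\end{abstract}

\maketitle

\section{Introduction}

We consider the Fourier integral operators (FIOs)
\begin{equation}\label{fio}
T_{\Phi,\sigma}f(x)=\int_{\R^d}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,\qquad f\in\cS(\R^d).
\end{equation}
In applications to Schr\"odinger equations the phase $\Phi$ is usually \emph{tame}: it is real and smooth, its derivatives of order at least two are bounded, and $|\det\partial_x\partial_\eta\Phi|\geq\delta>0$. We are interested in the action of \eqref{fio} on the modulation spaces $M^{p,q}$, whose definition is recalled in Section \ref{prel}. An operator is called bounded if the relevant estimate holds on $\cS(\R^d)$, and $\|T\|$ is the best constant. Throughout,
\[
\frac1r=\Big|\frac1p-\frac1q\Big|,\qquad v_{s_1,s_2}(x,\eta)=\la x\ra^{s_1}\la\eta\ra^{s_2}.
\]

Let $1\le p,q\le\infty$. A tame phase and a symbol in the Sj\"ostrand class $M^{\infty,1}$ give a bounded operator on $M^{p,q}$ if $p=q$, but in general not otherwise \cite{CNR}. Cordero and Nicola \cite[Theorem 1.2]{CN} proved boundedness for $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$, $s_1,s_2\ge0$, provided that $s_1>d/r$ when $q<p$ and $s_2>d/r$ when $p<q$. Other symbol classes were treated in \cite{CTW}. The best result we know is due to Guo and Zhao \cite[Theorem 1.1]{GZ}. They consider non-degenerate phases, of limited smoothness, such that
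\begin{equation}\label{growth}
|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(0,\eta)|\lesssim\la x\ra^\theta .
\end{equation}
For $\theta=0$ no decay is needed, as in \cite[Theorem 1.1]{CN}. For $0<\theta\le1$ they show that boundedness holds for \emph{all} these phases and all $\sigma\in M^{\infty,1}_{v_{s_1,s_2}\otimes1}$ if and only if $s_1,s_2\geq0$ and
\begin{equation}\label{GZ}
s_1>\theta d/r\quad\text{if }q<p,\qquad s_1+\theta s_2>\theta d/r\quad\text{if }p<q.
\end{equation}
Their Theorem 1.2 is an analogue for classes of degenerate phases.

These thresholds are dictated by the worst phase in the class. For a prescribed phase, exact answers seem to be available only in special cases, such as metaplectic operators \cite{FS} and the free propagator on Wiener amalgam spaces \cite{ZG}. Here we give the exact answer for every phase and every moderate weight, and we then study individual operators.

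Our assumptions on the phase are the following, where $0<\tau\le1$ will depend on the exponents.
\begin{itemize}
\item[(H1)] $\Phi\in C^2(\R^{2d})$ is real, and $\partial^\alpha\Phi\in M^{\infty,\tau}(\R^{2d})$ for $|\alpha|=2$.
\item[(H2)] The Lebesgue measures of the sets
\[
\{x:|\nabla_\eta\Phi(x,\eta)-y|\le1\},\qquad\{\eta:|\nabla_x\Phi(x,\eta)-\xi|\le1\}
\]
are bounded uniformly in $(y,\eta)$ and in $(x,\xi)$, respectively.
\end{itemize}
Tame phases satisfy (H1) for every $\tau$, and (H2) by Hadamard's global inversion theorem. The phases in \cite[Theorem 1.1]{GZ} satisfy both, with $\tau=1$.

A positive continuous weight $m$ on $\R^{2d}$ is \emph{moderate} if $m(z+h)\le C\la h\ra^Lm(z)$ for some $C,L$. We call $\sigma\in\Sym$ \emph{$m$-elliptic} if, for some $R>0$,
\[
\inf_{z\in\R^{2d}}\ m(z)\sup_{|h|\le R}|\sigma(z+h)|>0.
\]
For instance, $1/v_{s_1,s_2}$ is $v_{s_1,s_2}$-elliptic.

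For $\lambda=(k,n)\in\Z^d\times\Z^d$ we set
\[
\xi_\lambda=\lfloor\nabla_x\Phi(\lambda)\rfloor,\qquad y_\lambda=\lfloor\nabla_\eta\Phi(\lambda)\rfloor,
\]
the integer part being taken componentwise. To a function $w\ge0$ on $\Z^{2d}$ we attach the matrix
\begin{equation}\label{W}
W(\mu,n)=\sup\{w(k,n):\ k\in\Z^d,\ \xi_{k,n}=\mu\},\qquad\mu,n\in\Z^d,
\end{equation}
with $\sup\emptyset=0$. For $w=1/m$, it is the largest size that the symbol can have at a point where the frequency $n$ is sent to the frequency $\mu$. Finally, let
\[
K_r^+(w)=\sup_n\|W(\cdot,n)\|_{\ell^r},\qquad K_r^-(w)=\sup_\mu\|W(\mu,\cdot)\|_{\ell^r}.
\]

\begin{theorem}\label{main}
Let $0<p,q\le\infty$ and $\tau=\min\{1,p,q\}$. Let $\Phi$ satisfy {\rm(H1)} and {\rm(H2)}, and let $m$ be moderate. Take the sign $+$ if $q\le p$ and the sign $-$ if $p<q$. The following are equivalent:
\begin{itemize}
\item[(a)] $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ for every $\sigma\in\Sym$;
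\item[(b)] $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ for some $m$-elliptic $\sigma\in\Sym$;
\item[(c)] $K^\pm_r(1/m)<\infty$.
\end{itemize}
Moreover, the supremum of $\|T_{\Phi,\sigma}\|$ over the unit ball of $\Sym$ is comparable to $K_r^\pm(1/m)$.
\end{theorem}

Theorems 1.1 and 1.2 of \cite{CN} and the sufficiency of \eqref{GZ} follow in a few lines (Example \ref{exgrowth}). For a given phase the true condition can be much weaker than \eqref{GZ}. For quadratic phases, $d$ is replaced by the rank of $\partial_x^2\Phi$ (Proposition \ref{quadratic}). There is also a tame phase, satisfying \eqref{growth} for no $\theta<1$, for which $s_1=0$, $s_2=d/r$ is enough, even when $q<p$ (Example \ref{exequal}).

The same matrix governs a single operator whose symbol is neither elliptic nor tied to a weight. Let $S^0_{0,0}$ be the class of smooth functions which are bounded together with all their derivatives. For $\sigma\in S^0_{0,0}$ put $Q_\lambda=\lambda+[-1,1]^{2d}$ and
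\[
w_\sigma(\lambda)=\max_{Q_\lambda}|\sigma|,\qquad r_\pm=\inf\{t\in(0,\infty]:K_t^\pm(w_\sigma)<\infty\}.
\]

\begin{theorem}\label{single}
Let $p\neq q$, and let $\tau$, $\Phi$ and the sign be as in Theorem \ref{main}. For every $\sigma\in S^0_{0,0}$, the operator $T_{\Phi,\sigma}$ is bounded on $M^{p,q}$ if $r>r_\pm$, and unbounded if $r<r_\pm$.
\end{theorem}

Thus, up to its boundary, the range of boundedness is the strip
\[
-1/r_-<1/q-1/p<1/r_+.
\]
No condition on $|\sigma|$ can settle the boundary: we exhibit two symbols in $S^0_{0,0}$ with the same modulus, exactly one of which gives a bounded operator on $M^{\infty,1}$ (Proposition \ref{critical}).

Theorem \ref{main} is a special case of a result for different source and target spaces, whose first part does not need (H2). We introduce the positive operator
\begin{equation}\label{A}
\cA_wF(k,\mu)=\sum_{n:\ \xi_{k,n}=\mu}w(k,n)\,F(y_{k,n},n),
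\end{equation}
acting on sequences on $\Z^{2d}$, and the exponents
\[
\frac1\rho=\Big(\frac1{p_2}-\frac1{p_1}\Big)_+,\quad
\frac1{u_1}=\Big(\frac1{q_2}-\frac1{p_1}\Big)_+,\quad
\frac1{u_2}=\Big(\frac1{p_2}-\frac1{q_1}\Big)_+ .
\]
We denote by $W_\rho$ the matrix obtained when the supremum in \eqref{W} is replaced by the $\ell^\rho$ quasi-norm.

\begin{theorem}\label{general}
Let $0<p_1,q_1,p_2,q_2\le\infty$ and $\tau=\min\{1,p_2,q_2\}$. Let $\Phi$ satisfy {\rm(H1)}, let $m$ be moderate, and put $w=1/m$.

$(i)$ The operators $T_{\Phi,\sigma}$, $\sigma\in\Sym$, are all bounded $M^{p_1,q_1}\to M^{p_2,q_2}$ if and only if $\cA_w$ is bounded $\ell^{p_1,q_1}\to\ell^{p_2,q_2}$. The supremum of $\|T_{\Phi,\sigma}\|$ over the unit ball of $\Sym$ is comparable to $\|\cA_w\|$.

$(ii)$ If {\rm(H2)} holds, these properties are equivalent to the boundedness of $T_{\Phi,\sigma}$ for one $m$-elliptic $\sigma$, and also to the inequality
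\begin{equation}\label{mult}
\|W_\rho(\mu,n)B(\mu,n)\|_{\ell^{q_2}_\mu\ell^{p_2}_n}\le C\|B(\mu,n)\|_{\ell^{q_1}_n\ell^{p_1}_\mu}
\end{equation}
for all finitely supported $B$. The best constant $C$ is comparable to $\|\cA_w\|$.

$(iii)$ For $q_1\le q_2$, the best constant in \eqref{mult} equals
\[
\begin{cases}
\sup_n\|W_\rho(\cdot,n)\|_{\ell^{u_1}}&\text{if }q_1\le p_2,\\
\sup_\mu\|W_\rho(\mu,\cdot)\|_{\ell^{u_2}}&\text{if }p_1\le q_2,\\
\big\|\big(W_\rho(\mu,n)^\rho\big)\big\|_{\ell^{t_1}\to\ell^{t_2}}^{1/\rho}&\text{otherwise},
\end{cases}
\]
where $1/t_j=\rho\,(1/q_j-1/p_1)$.
\end{theorem}

For degenerate phases, and for $q_2<q_1$, the criterion is exact but we have no closed form for it. In these cases it includes the boundedness problem for general positive matrices with moderate entries (Remark \ref{noclosed}).

The proofs use neither interpolation nor duality. The upper bound rests on two known ideas. One is the splitting of Sj\"ostrand symbols into modulated smooth symbols \cite{S,B}; see \cite{B,TCG} also for phases as in (H1). The other is the expansion of an FIO in shifted weighted composition operators on a lattice \cite{CGN,FGP}, which goes back to the Gabor matrix estimates in \cite{CNR}. For the lower bounds we construct symbols which reproduce $\cA_w$ exactly, and we use the classical extraction of the diagonal of a matrix by random signs (cf.\ \cite[Section 1.c]{LT}).

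Section \ref{prel} contains the tools. Theorem \ref{general}$(i)$ is proved in Section \ref{secgen}, and the proofs of Theorems \ref{general} and \ref{main} are completed in Section \ref{secnondeg}. Theorem \ref{single} is proved in Section \ref{secsingle}. Section \ref{secex} is devoted to examples.

\medskip
\noindent\textbf{Notation.} We write $\hat f(\eta)=\int f(x)e^{-2\pi ix\cdot\eta}dx$, $\check f$ for the inverse transform, $\la x\ra=(1+|x|^2)^{1/2}$, and $\pi(x,\eta)f(t)=e^{2\pi i\eta\cdot t}f(t-x)$. In an iterated norm such as $\ell^q_n\ell^p_j$, the norm on the right is taken first, and $\|F\|_{\ell^{p,q}}=\|F(j,n)\|_{\ell^q_n\ell^p_j}$. The constants in $\lesssim$ and $\asymp$ may depend on $d$, the exponents, $\Phi$, and the constants $C,L$ of the weight. The letter $\lambda$ always stands for $(k,n)\in\Z^{2d}$.

\section{Preliminary results}\label{prel}

\subsection{Modulation spaces}
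Fix $0\neq g\in\cS(\R^d)$ and let $V_gf(z)=\la f,\pi(z)g\ra$. For $0<p,q\le\infty$, the space $M^{p,q}$ consists of the $f\in\cS'$ for which
\[
\|f\|_{M^{p,q}}=\|V_gf(x,\eta)\|_{L^q_\eta L^p_x}<\infty.
\]
Different windows give equivalent quasi-norms, and the operators $\pi(z)$ are isometries. If $f=\sum f_i$ in $\cS'$ and $\tau\le\min\{1,p,q\}$, then $|V_gf|\le\sum|V_gf_i|$, so that
\begin{equation}\label{triangle}
\|f\|_{M^{p,q}}^\tau\le\sum_i\|f_i\|^\tau_{M^{p,q}}.
\end{equation}
We use the Gabor characterization (\cite[Chapter 12]{G}, \cite{GS}): with $\Lambda=\frac12\Z^{2d}$, there is $g\in\cS$ such that, for all $f\in\cS'$,
\begin{equation}\label{gabor}
f=\sum_{z\in\Lambda}V_gf(z)\pi(z)g\quad\text{in }\cS',\qquad\|f\|_{M^{p,q}}\asymp\|V_gf\|_{\ell^{p,q}(\Lambda)}.
\end{equation}
Let $|\gamma|_N=\max_{|\alpha|\le N}\|\la x\ra^N\partial^\alpha\gamma\|_\infty$.

\begin{lemma}\label{molecules}
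Given $p,q$, there is $N_0$ such that, for every family $\gamma_\lambda\in\cS$ with $|\gamma_\lambda|_{N_0}\le1$,
\[
\|(\la f,\pi(\lambda)\gamma_\lambda\ra)_\lambda\|_{\ell^{p,q}}\lesssim\|f\|_{M^{p,q}},\qquad
\Big\|\sum_\lambda F(\lambda)\pi(\lambda)\gamma_\lambda\Big\|_{M^{p,q}}\lesssim\|F\|_{\ell^{p,q}}.
\]
\end{lemma}

\begin{proof}
Take $L>2d/\min\{1,p,q\}$. Since $V_g:\cS(\R^d)\to\cS(\R^{2d})$ is continuous, for $N_0$ large we have $|\la\pi(\lambda)\gamma_\lambda,\pi(z)g\ra|\lesssim\la z-\lambda\ra^{-L}$. By \eqref{gabor}, both estimates reduce to the boundedness on $\ell^{p,q}(\Lambda)$ of the convolution with $\la\cdot\ra^{-L}\in\ell^{\min\{1,p,q\}}(\Lambda)$.
\end{proof}

\subsection{Symbols}
Fix $0\le\phi\in C_c^\infty((-1,1)^{2d})$ with $\sum_{\nu\in\Z^{2d}}\phi(\cdot-\nu)=1$. For $0<\tau\le1$ we use the usual decomposition quasi-norm
\[
\|\sigma\|_{\Sym}=\Big(\sum_{\nu\in\Z^{2d}}\|m\,\phi(D-\nu)\sigma\|_\infty^\tau\Big)^{1/\tau},
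\]
where $\phi(D-\nu)$ is the Fourier multiplier with symbol $\phi(\cdot-\nu)$. The weight is omitted when $m=1$. The following standard facts hold in any dimension.

\begin{lemma}\label{symbols}
$(a)$ Every $\sigma\in\Sym$ can be written as $\sum_\nu e^{2\pi i\nu\cdot z}a_\nu(z)$, where $\|m\,\partial^\alpha a_\nu\|_\infty\le C_\alpha h_\nu$ for all $\alpha$, and $\|(h_\nu)\|_{\ell^\tau}=\|\sigma\|_{\Sym}$. Moreover $\sup_zm(z)|\sigma(z+h)-\sigma(z)|\to0$ as $h\to0$.

$(b)$ If $m\,\partial^\alpha a$ is bounded for every $\alpha$, then $a\in\Sym$, with a quasi-norm controlled by finitely many of these bounds.

$(c)$ Multiplication is continuous $M^{\infty,\tau}\times\Sym\to\Sym$, and $e^{ib}\in M^{\infty,\tau}$ whenever $b\in M^{\infty,\tau}$.
\end{lemma}

\begin{proof}
Since $m$ is moderate, convolution with a Schwartz function, or with any modulation of it, is uniformly bounded for the norm $\|m\,\cdot\|_\infty$.

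For $(a)$, take $a_\nu=e^{-2\pi i\nu\cdot z}\phi(D-\nu)\sigma$ and $h_\nu=\|ma_\nu\|_\infty$. Then $a_\nu=a_\nu*\varphi$ for a fixed $\varphi\in\cS$, which gives the bounds on the derivatives. For $|h|\le1$ it follows that
\[
m(z)|\sigma(z+h)-\sigma(z)|\lesssim\sum_\nu h_\nu\min\{1,|h|\la\nu\ra\},
\]
and the right side tends to $0$ with $h$. In $(b)$, integration by parts gives $\|m\,\phi(D-\nu)a\|_\infty\lesssim\la\nu\ra^{-L}$ for every $L$. For $(c)$, the product of the pieces with indices $\nu$ and $\nu'$ has spectrum in $\nu+\nu'+[-2,2]^{2d}$, and $\ell^\tau*\ell^\tau\subset\ell^\tau$. The last claim follows from the exponential series.
\end{proof}

\subsection{Phases}
Under (H1) the Hessian of $\Phi$ is bounded, so $\nabla\Phi$ is Lipschitz.

\begin{lemma}\label{phases}
Assume {\rm(H1)}.

$(a)$ We have $\Phi=\Phi_0+\Phi_1$, where $\Phi_0$ is real and smooth with bounded derivatives of all orders $\ge2$, $\Phi_1\in M^{\infty,\tau}$, and $\nabla\Phi_1$ is bounded.

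$(b)$ Condition {\rm(H2)} holds if and only if the fibres of the two maps
\begin{equation}\label{maps}
\lambda\mapsto(y_\lambda,n),\qquad\lambda\mapsto(k,\xi_\lambda)
\end{equation}
have uniformly bounded cardinality.
\end{lemma}

\begin{proof}
$(a)$ Let $\Phi_0=\chi(D)\Phi$, where $\chi\in C_c^\infty$ is real, even and equal to $1$ near $0$. The claim on $\Phi_0$ follows from the boundedness of the Hessian. We have $\Phi_1=b(D)\Delta\Phi$ with $b(\zeta)=(\chi(\zeta)-1)/(4\pi^2|\zeta|^2)$. The functions $b$ and $\zeta_jb$ are bounded with all their derivatives. Hence the corresponding multipliers are uniformly bounded in $L^\infty$ on functions with spectrum in a cube $Q_\nu$, and so they are bounded on $M^{\infty,\tau}$. Thus $\Phi_1$ and $\nabla\Phi_1$ belong to $M^{\infty,\tau}\subset L^\infty$.

$(b)$ If $y_{k,n}=j$, then $|\nabla_\eta\Phi(x,n)-j|\le C$ on the unit cube $k+[0,1)^d$. Covering a ball of radius $C$ by unit balls, we see that (H2) bounds the number of such $k$. Conversely, if $|\nabla_\eta\Phi(x,\eta)-y|\le1$, then $\lambda=\lfloor(x,\eta)\rfloor$ satisfies $|y_\lambda-y|\le C$. If the fibres are bounded, this confines $x$ to a bounded number of unit cubes. The second map is treated in the same way.
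\end{proof}

We set $\vartheta_\lambda(x,\eta)=\xi_\lambda\cdot x+y_\lambda\cdot\eta$. By Lemma \ref{phases}$(a)$,
\begin{equation}\label{local}
\sup_\lambda\ \sup_{Q_\lambda}|\partial^\alpha(\Phi_0-\vartheta_\lambda)|<\infty\qquad\text{for all }|\alpha|\ge1.
\end{equation}

\subsection{Multipliers between mixed-norm sequence spaces}
By H\"older's inequality and its converse, multiplication by a sequence $w$ has norm $\|w\|_{\ell^c}$ from $\ell^a$ to $\ell^b$, where $1/c=(1/b-1/a)_+$. We also recall Minkowski's inequality $\|B\|_{\ell^b_\mu\ell^a_n}\le\|B\|_{\ell^a_n\ell^b_\mu}$ for $a\le b$.

\begin{lemma}\label{multlemma}
The formulas in Theorem \ref{general}$(iii)$ hold with any nonnegative matrix $W$ in place of $W_\rho$.
\end{lemma}

\begin{proof}
Testing on matrices $B$ supported in one column, or in one row, shows that the first two quantities are lower bounds for the best constant. If $q_1\le\min\{p_2,q_2\}$, then
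\[
\|WB\|_{\ell^{q_2}_\mu\ell^{p_2}_n}\le\|WB\|_{\ell^{q_2}_\mu\ell^{q_1}_n}\le\|WB\|_{\ell^{q_1}_n\ell^{q_2}_\mu}\le\sup_n\|W(\cdot,n)\|_{\ell^{u_1}}\|B\|_{\ell^{q_1}_n\ell^{p_1}_\mu}.
\]
If $\max\{p_1,q_1\}\le q_2$, we combine
\[
\|WB\|_{\ell^{q_2}_\mu\ell^{p_2}_n}\le\sup_\mu\|W(\mu,\cdot)\|_{\ell^{u_2}}\|B\|_{\ell^{q_2}_\mu\ell^{q_1}_n}
\]
with $\|B\|_{\ell^{q_2}_\mu\ell^{q_1}_n}\le\|B\|_{\ell^{q_1}_n\ell^{q_2}_\mu}\le\|B\|_{\ell^{q_1}_n\ell^{p_1}_\mu}$.

In the remaining case $p_2<q_1\le q_2<p_1$. Let $1/s=1/q_1-1/p_1$. The unit ball of $\ell^{q_1}_n\ell^{p_1}_\mu$ consists of the products $a_nB_0(\mu,n)$ with $a\ge0$, $\|a\|_{\ell^s}\le1$ and $\|B_0\|_{\ell^{p_1}(\Z^{2d})}\le1$. Indeed, one inclusion is H\"older's inequality, and for the other we take $a_n=\|B(\cdot,n)\|_{\ell^{p_1}}^{q_1/s}$. For fixed $a$, we optimize over $B_0$, first within each row and then across the rows. The supremum of the left side of \eqref{mult} is
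\[
\|W(\mu,n)a_n\|_{\ell^{u_1}_\mu\ell^\rho_n}=\Big\|\sum_nW(\mu,n)^\rho a_n^\rho\Big\|_{\ell^{u_1/\rho}_\mu}^{1/\rho}.
\]
Since $s/\rho=t_1$ and $u_1/\rho=t_2$, taking the supremum over $a$ gives the result.
\end{proof}

\section{Boundedness of FIOs with general phases}\label{secgen}

In this section and the next, operator norms refer to $M^{p_1,q_1}\to M^{p_2,q_2}$ and to $\ell^{p_1,q_1}\to\ell^{p_2,q_2}$, and $\tau=\min\{1,p_2,q_2\}$. By monotone convergence, $\|\cA_w\|$ can be computed on finitely supported $F\geq0$. For now we assume only (H1).

Directly from \eqref{fio}, for $\zeta=(\zeta_1,\zeta_2)\in\R^{2d}$,
\begin{equation}\label{shift}
T_{\Phi,\,e^{2\pi i\zeta\cdot z}\sigma}=\pi(0,\zeta_1)\,T_{\Phi,\sigma}\,\pi(-\zeta_2,0).
\end{equation}
Hence a modulation of the symbol does not change the operator norm. All the expansions of symbols below converge absolutely, with a majorant of polynomial growth. They therefore give expansions of $T_{\Phi,\sigma}f$ in $\cS'$, to which \eqref{triangle} applies.

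\begin{proposition}\label{upper}
Fix an integer $N>2d/\tau$. Let $w\ge0$ have at most polynomial growth on $\Z^{2d}$. If $a\in C^\infty(\R^{2d})$ satisfies $|\partial^\alpha a|\le w(\lambda)$ on $Q_\lambda$ for all $\lambda$ and all $|\alpha|\le N$, then
\[
\|T_{\Phi,a}\|\lesssim\|\cA_w\|.
\]
\end{proposition}

\begin{proof}
We first estimate $T_{\Phi_0,a}$. We have $e^{2\pi i\Phi_0}a=\sum_\lambda e^{2\pi i\vartheta_\lambda}b_\lambda$, where
\[
b_\lambda=\phi(\cdot-\lambda)\,a\,e^{2\pi i(\Phi_0-\vartheta_\lambda)}.
\]
This function is supported in $Q_\lambda$, and by \eqref{local} its derivatives of order at most $N$ are $O(w(\lambda))$. Let $\psi\in C_c^\infty((-2,2)^d)$ be real and equal to $1$ on $[-1,1]^d$. Expanding $b_\lambda$ in a Fourier series on $\lambda+[-2,2]^{2d}$, we get
\[
b_\lambda(x,\eta)=\psi(x-k)\psi(\eta-n)\sum_{\zeta\in\frac14\Z^{2d}}c_{\lambda,\zeta}\,e^{2\pi i(\zeta_1\cdot x+\zeta_2\cdot\eta)},
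\]
with $|c_{\lambda,\zeta}|\lesssim w(\lambda)\la\zeta\ra^{-N}$. For $j,n\in\Z^d$,
\begin{equation}\label{coef}
\int e^{2\pi ij\cdot\eta}\psi(\eta-n)\hat f(\eta)\,d\eta=\la f,\pi(j,n)\check\psi\ra.
\end{equation}
Therefore $T_{\Phi_0,a}=\sum_\zeta\pi(0,\zeta_1)S_\zeta\,\pi(-\zeta_2,0)$, where
\[
S_\zeta f=\sum_\lambda c_{\lambda,\zeta}\,\la f,\pi(y_\lambda,n)\check\psi\ra\,\pi(k,\xi_\lambda)\psi.
\]
Put $F(j,n)=|\la f,\pi(j,n)\check\psi\ra|$. The total coefficient of $\pi(k,\mu)\psi$ in this sum is $O(\la\zeta\ra^{-N}\cA_wF(k,\mu))$. Lemma \ref{molecules} gives $\|S_\zeta\|\lesssim\la\zeta\ra^{-N}\|\cA_w\|$, and \eqref{triangle} gives $\|T_{\Phi_0,a}\|\lesssim\|\cA_w\|$.

By Lemmas \ref{symbols} and \ref{phases}, $e^{2\pi i\Phi_1}=\sum_\nu e^{2\pi i\nu\cdot z}a_\nu$ with $\|\partial^\alpha a_\nu\|_\infty\le C_\alpha h_\nu$ and $(h_\nu)\in\ell^\tau$. The first part, applied to the symbols $aa_\nu$, together with \eqref{shift} and \eqref{triangle}, yields
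\[
\|T_{\Phi,a}\|^\tau\le\sum_\nu\|T_{\Phi_0,aa_\nu}\|^\tau\lesssim\|\cA_w\|^\tau.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}$(i)$]
Write $\sigma\in\Sym$ as in Lemma \ref{symbols}$(a)$. As $m$ is moderate, $|\partial^\alpha a_\nu|\lesssim h_\nu w(\lambda)$ on $Q_\lambda$ for $|\alpha|\le N$. Proposition \ref{upper}, \eqref{shift} and \eqref{triangle} give
\[
\|T_{\Phi,\sigma}\|\lesssim\|\cA_w\|\,\|\sigma\|_{\Sym}.
\]

For the converse, choose a real $\gamma\in C_c^\infty((-\frac12,\frac12)^d)$ with
\[
\sum_{j\in\Z^d}\gamma(x+j/2)^2=2^d.
\]
It is obtained by normalizing a bump function which is positive on $[-\frac14,\frac14]^d$. The integer translates of $\gamma$ have disjoint supports, and periodization shows that $\int\gamma(x)^2e^{2\pi il\cdot x}dx=\delta_{l,0}$ for $l\in2\Z^d$. Hence, for each $\omega=(\omega_1,\omega_2)\in\{0,1\}^d\times\{0,1\}^d$, both
\[
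\{\pi(k,\mu)\gamma:\ k\in\Z^d,\ \mu\equiv\omega_1\}\quad\text{and}\quad\{\pi(j,n)\check\gamma:\ j\equiv\omega_2,\ n\in\Z^d\}
\]
are orthonormal systems. Here congruences are modulo $2\Z^d$. Let $E_\omega=\{\lambda:\xi_\lambda\equiv\omega_1,\ y_\lambda\equiv\omega_2\}$ and
\[
\sigma_\omega(x,\eta)=e^{-2\pi i\Phi_1}\sum_{\lambda\in E_\omega}w(\lambda)\,e^{-2\pi i(\Phi_0-\vartheta_\lambda)}\gamma(x-k)\gamma(\eta-n).
\]
By \eqref{local} and Lemma \ref{symbols}$(b)$, $(c)$, we have $\|\sigma_\omega\|_{\Sym}\lesssim1$. By \eqref{coef} with $\gamma$ in place of $\psi$,
\[
T_{\Phi,\sigma_\omega}f=\sum_{\lambda\in E_\omega}w(\lambda)\la f,\pi(y_\lambda,n)\check\gamma\ra\,\pi(k,\xi_\lambda)\gamma.
\]
Given a finitely supported $F\ge0$, take $f=\sum_{j\equiv\omega_2,\,n}F(j,n)\pi(j,n)\check\gamma$. By orthonormality,
\[
\la T_{\Phi,\sigma_\omega}f,\pi(k,\mu)\gamma\ra=\cA_{w1_{E_\omega}}F(k,\mu)\qquad\text{for }\mu\equiv\omega_1,
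\]
and the right side vanishes for all other $\mu$. Lemma \ref{molecules} now gives $\|\cA_{w1_{E_\omega}}\|\lesssim\|T_{\Phi,\sigma_\omega}\|$. Since $\cA_w$ is the sum of the $4^d$ operators $\cA_{w1_{E_\omega}}$, we conclude that $\|\cA_w\|\lesssim\max_\omega\|T_{\Phi,\sigma_\omega}\|$.
\end{proof}

\begin{remark}
For $m=1$, the matrix of $\cA_w$ has entries $0$ and $1$, and its column and row sums are the cardinalities of the fibres of \eqref{maps}. Such a matrix is bounded on $\ell^2$ if and only if these sums are bounded. So, under (H1) with $\tau=1$, condition (H2) is \emph{equivalent} to the $L^2$ boundedness of $T_{\Phi,\sigma}$ for all $\sigma\in M^{\infty,1}$.
\end{remark}

\section{Boundedness of FIOs with non-degenerate phases}\label{secnondeg}

From now on we also assume (H2). We call $E\subset\Z^{2d}$ \emph{simple} if both maps \eqref{maps} are injective on $E$. Number the points in each fibre of either map, and sort the points of $\Z^{2d}$ according to the two numbers they receive. By Lemma \ref{phases}$(b)$, this partitions $\Z^{2d}$ into finitely many simple sets.

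For a sequence $H$ on $\Z^{2d}$, define
\[
\|H\|_\inn=\|H\|_{\ell^{p_1,q_1}},\qquad\|H\|_\out=\Big\|\,\|H\|_{\ell^{p_2}(\{\lambda:\,\xi_\lambda=\mu\})}\Big\|_{\ell^{q_2}_\mu}.
\]
Let $K(w)$ be the best constant in $\|wH\|_\out\le C\|H\|_\inn$, for finitely supported $H$.

\begin{lemma}\label{collapse}
For every $w\ge0$ we have $\|\cA_w\|\asymp K(w)$, and $K(w)$ is the best constant in \eqref{mult}.
\end{lemma}

\begin{proof}
Both $\|\cA_w\|^\tau$ and $K(w)^\tau$ are monotone and subadditive in $w$. So for the first claim we may suppose that $w$ is supported in a simple set $E$. Given $F$, put $H(\lambda)=F(y_\lambda,n)$ on $E$ and $H=0$ elsewhere. Then $\|\cA_wF\|_{\ell^{p_2,q_2}}=\|wH\|_\out$ and $\|H\|_\inn\le\|F\|_{\ell^{p_1,q_1}}$. Every $H$ supported in $E$ arises in this way, with equality in the last estimate. Thus $\|\cA_w\|=K(w)$ in this case.

For the second claim, partition $\Z^{2d}$ into the blocks
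\[
E_{\mu,n}=\{(k,n):\ k\in\Z^d,\ \xi_{k,n}=\mu\}.
\]
If $B(\mu,n)=\|H\|_{\ell^{p_1}(E_{\mu,n})}$, then $\|H\|_\inn=\|B\|_{\ell^{q_1}_n\ell^{p_1}_\mu}$, while $\|wH\|_\out$ is the $\ell^{q_2}_\mu\ell^{p_2}_n$ quasi-norm of the numbers $\|wH\|_{\ell^{p_2}(E_{\mu,n})}$. For prescribed $B$, the supremum of the latter number is $W_\rho(\mu,n)B(\mu,n)$, and $H$ can be chosen independently on each block.
\end{proof}

The next lower bound concerns one given operator. We keep track of the scale at which its symbol varies, because this is needed in Section \ref{secsingle}.

\begin{proposition}\label{lower}
Given $R>0$, there are $\delta_0\in(0,1]$ and $N_1>0$ with the following property. Let $\sigma$ be continuous and of polynomial growth. Suppose that, for each $\lambda$ in a set $E\subset\Z^{2d}$, we have a point $z_\lambda$ with $|z_\lambda-\lambda|\le R$ and a number $\delta_\lambda\in(0,\delta_0]$ such that
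\begin{equation}\label{flat}
|\sigma(z)-\sigma(z_\lambda)|\le\tfrac14|\sigma(z_\lambda)|\qquad\text{for }|z-z_\lambda|\le\delta_\lambda.
\end{equation}
Put $w(\lambda)=\delta_\lambda^{N_1}|\sigma(z_\lambda)|$ on $E$ and $w=0$ elsewhere. Then $K(w)\le C_R\|T_{\Phi,\sigma}\|$.
\end{proposition}

\begin{proof}
We may assume that $E$ is simple and that $T=T_{\Phi,\sigma}$ is bounded. Let $\gamma\ge0$ be smooth, supported in $\{|x|\le1/2\}$ and of integral $1$. Write $\gamma_\delta=\delta^{-d}\gamma(\cdot/\delta)$ and $z_\lambda=(x_\lambda,\eta_\lambda)$. Define $g_\lambda,h_\lambda\in\cS$ by
\[
\hat g_\lambda(\eta)=e^{-2\pi iy_\lambda\cdot\eta}\gamma_{\delta_\lambda}(\eta-\eta_\lambda),\qquad h_\lambda(x)=e^{2\pi i\xi_\lambda\cdot x}\gamma_{\delta_\lambda}(x-x_\lambda).
\]
Then $\la Tg_\lambda,h_\lambda\ra$ is an average of $e^{2\pi i(\Phi-\vartheta_\lambda)}\sigma$ over the ball $|z-z_\lambda|\le\delta_\lambda$. On this ball $\nabla(\Phi-\vartheta_\lambda)$ is bounded by a constant depending only on $\Phi$ and $R$. We choose $\delta_0$ so small that $2\pi(\Phi-\vartheta_\lambda)$ differs there from its value at $z_\lambda$ by at most $1/4$. Together with \eqref{flat}, this gives
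\[
|\la Tg_\lambda,h_\lambda\ra|\ge\tfrac12|\sigma(z_\lambda)|.
\]

We can write $g_\lambda=\pi(y_\lambda,n)\tilde g_\lambda$ and $h_\lambda=\pi(k,\xi_\lambda)\tilde h_\lambda$, where $\tilde h_\lambda$ and the Fourier transform of $\tilde g_\lambda$ are translates of $\gamma_{\delta_\lambda}$ by vectors of length at most $R$. Let $N_0$ be as in Lemma \ref{molecules}, for both pairs of exponents. Then $|\tilde g_\lambda|_{N_0}+|\tilde h_\lambda|_{N_0}\le C_R\delta_\lambda^{-N_2}$ for some $N_2=N_2(N_0,d)>0$. Put
\[
N_1=2N_2,\qquad g'_\lambda=\delta_\lambda^{N_2}g_\lambda,\qquad h'_\lambda=\delta_\lambda^{N_2}h_\lambda.
\]
Thus $|\la Tg_\lambda',h_\lambda'\ra|\ge w(\lambda)/2$.

Let $H$ be finitely supported in $E$, and let $\varepsilon_\lambda=\pm1$ be independent uniform signs. Set
\[
f_\varepsilon=\sum_{\lambda\in E}\varepsilon_\lambda H(\lambda)g'_\lambda,\qquad G_\varepsilon(\lambda)=1_E(\lambda)\la Tf_\varepsilon,h'_\lambda\ra.
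\]
Since $E$ is simple, Lemma \ref{molecules} gives, for every choice of signs,
\[
\|G_\varepsilon\|_\out\lesssim\|Tf_\varepsilon\|_{M^{p_2,q_2}}\lesssim\|T\|\,\|H\|_\inn.
\]
Reversing the sign $\varepsilon_\lambda$ changes $G_\varepsilon(\lambda)$ by a number of modulus at least $w(\lambda)|H(\lambda)|$. Hence $|G_\varepsilon(\lambda)|\ge w(\lambda)|H(\lambda)|/2$ with probability at least $1/2$, and so
\[
|w(\lambda)H(\lambda)|^\tau\le4\,\mathbb E|G_\varepsilon(\lambda)|^\tau.
\]
As $p_2/\tau\ge1$ and $q_2/\tau\ge1$, the triangle inequality for the mixed norm with these exponents yields
\[
\|wH\|_\out^\tau\le4\,\mathbb E\|G_\varepsilon\|_\out^\tau\lesssim\|T\|^\tau\|H\|_\inn^\tau.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{general}]
The equivalence with \eqref{mult} is Lemma \ref{collapse}, and $(iii)$ is Lemma \ref{multlemma}. There always exists an $m$-elliptic symbol, namely $\sum_\lambda\phi(\cdot-\lambda)/m(\lambda)$. So it remains to show that $K(1/m)<\infty$ when $T_{\Phi,\sigma}$ is bounded for an $m$-elliptic $\sigma$.

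Choose points $z_\lambda$ with $|z_\lambda-\lambda|\le R$ and $|\sigma(z_\lambda)|\ge c/m(\lambda)$, where $c>0$ is independent of $\lambda$. Since $m(z_\lambda)\asymp m(\lambda)$, the last claim in Lemma \ref{symbols}$(a)$ shows that \eqref{flat} holds with one value $\delta_\lambda=\delta$ for all $\lambda$. Proposition \ref{lower} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p_1=p_2=p$ and $q_1=q_2=q$ in Theorem \ref{general}. Then $\rho=\infty$ and $W_\rho=W$. If $q\le p$, the first formula in $(iii)$ applies with $u_1=r$. If $p<q$, the second applies with $u_2=r$. So, for every $w\geq0$,
\begin{equation}\label{diag}
K(w)=K_r^\pm(w).\qedhere
\end{equation}
\end{proof}

\begin{remark}
Condition (c) of Theorem \ref{main} forces $1/m$ to be bounded. The same theorem then gives $T_{\Phi,\sigma}\cS\subset M^{\tau,\tau}$, which is contained in the closure $\mathcal M^{p,q}$ of $\cS$ in $M^{p,q}$. Hence $T_{\Phi,\sigma}$ extends to a bounded operator on $\mathcal M^{p,q}$, as in the formulation of \cite{CN}.
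\end{remark}

\begin{remark}
For $M^{p,q}\to M^{q,p}$, $q<p$, we have $\rho=r$ and $u_1=\infty$. The exact condition is therefore $\sup_{\mu,n}W_r(\mu,n)<\infty$. The two alternative hypotheses of \cite[Theorem 1.3]{CN} are two ways of ensuring it: either the blocks $E_{\mu,n}$ have bounded cardinality, or $1/m(\cdot,n)$ is bounded in $\ell^r$.
\end{remark}

\begin{remark}\label{noclosed}
If $\Phi=0$, the boundedness of $\cA_w$ is that of the matrix $(w(k,n))$ from $\ell^{q_1}$ to $\ell^{p_2}$. If $\Phi=x\cdot\eta+|x|^2/2$, $p_1=\infty$ and $p_2=1$, then \eqref{mult} is the boundedness of the matrix $(w(\mu-n,n))$ from $\ell^{q_1}$ to $\ell^{q_2}$. In both cases any positive matrix with moderate entries can occur.
\end{remark}

\section{Boundedness of a single FIO with smooth symbol}\label{secsingle}

We prove a two-sided estimate which holds for all four exponents.

\begin{theorem}\label{sandwich}
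Let $\Phi$ satisfy {\rm(H1)} and {\rm(H2)}, with $\tau=\min\{1,p_2,q_2\}$, and let $\sigma\in S^0_{0,0}$. For every $0<\epsilon<1$ there is $C=C(\sigma,\epsilon)$ such that
\[
C^{-1}K(w_\sigma^{1+\epsilon})\le\|T_{\Phi,\sigma}\|_{M^{p_1,q_1}\to M^{p_2,q_2}}\le C\,K(w_\sigma^{1-\epsilon}).
\]
\end{theorem}

\begin{proof}
We use the Landau--Kolmogorov inequality on a cube: for $|\alpha|<L$,
\[
\|\partial^\alpha\sigma\|_{L^\infty(Q_\lambda)}\le C_L\|\sigma\|_{L^\infty(Q_\lambda)}^{1-|\alpha|/L}\|\sigma\|_{C^L(Q_\lambda)}^{|\alpha|/L}.
\]
Since $L$ is arbitrary and $w_\sigma$ is bounded, for all $\alpha$ and $0<\beta<1$ we get
\begin{equation}\label{LK}
|\partial^\alpha\sigma|\le C_{\alpha,\beta,\sigma}\,w_\sigma(\lambda)^{1-\beta}\qquad\text{on }Q_\lambda.
\end{equation}
With $\beta=\epsilon$, the upper bound follows from Proposition \ref{upper} and Lemma \ref{collapse}.

For the lower bound, let $\delta_0$ and $N_1$ be given by Proposition \ref{lower} with $R=\sqrt{2d}$. We may assume $N_1\geq1$, and we take $\beta=\epsilon/N_1$. Let $E=\{\lambda:w_\sigma(\lambda)>0\}$. For $\lambda\in E$, choose $z'_\lambda\in Q_\lambda$ with $|\sigma(z'_\lambda)|=w_\sigma(\lambda)$, and put
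\[
\delta_\lambda=c\,w_\sigma(\lambda)^\beta,\qquad z_\lambda=\lambda+(1-\delta_\lambda)(z'_\lambda-\lambda).
\]
For small $c>0$ we have $\delta_\lambda\le\delta_0$ for all $\lambda$. The ball $|z-z_\lambda|\le\delta_\lambda$ lies in $Q_\lambda$, and $|z_\lambda-z_\lambda'|\le R\delta_\lambda$. By \eqref{LK},
\[
\delta_\lambda\sup_{Q_\lambda}|\nabla\sigma|\le cC\,w_\sigma(\lambda).
\]
Decreasing $c$, independently of $\lambda$, we obtain $|\sigma(z_\lambda)|\ge w_\sigma(\lambda)/2$, as well as $|\sigma(z)-\sigma(z_\lambda)|\le w_\sigma(\lambda)/8$ on that ball. So \eqref{flat} holds, and $\delta_\lambda^{N_1}|\sigma(z_\lambda)|\ge\frac12c^{N_1}w_\sigma(\lambda)^{1+\epsilon}$. Proposition \ref{lower} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
From \eqref{W} and \eqref{diag} we have
\[
K(w_\sigma^{t})=K^\pm_{tr}(w_\sigma)^t\qquad\text{for }t>0.
\]
Also, $K_r^\pm(w_\sigma)$ is non-increasing in $r$. If $r>r_\pm$, choose $\epsilon$ with $(1-\epsilon)r>r_\pm$ and use the upper bound in Theorem \ref{sandwich}. If $r<r_\pm$, choose $\epsilon$ with $(1+\epsilon)r<r_\pm$ and use the lower bound.
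\end{proof}

As a consequence, boundedness on one space extrapolates to a whole strip.

\begin{corollary}
Let $\Phi$ be tame and $\sigma\in S^0_{0,0}$. If $T_{\Phi,\sigma}$ is bounded on $M^{p_0,q_0}$, then it is bounded on every $M^{p,q}$, $0<p,q\le\infty$, such that
\[
\frac1q-\frac1p=t\Big(\frac1{q_0}-\frac1{p_0}\Big)\qquad\text{for some }0\le t<1.
\]
\end{corollary}

\begin{proof}
The case $p=q$ is contained in Theorem \ref{main}, with $m=1$. Otherwise, let $r_0$ be the value of $r$ for $(p_0,q_0)$. Theorem \ref{single} gives $r_\pm\le r_0<r$, and a second application gives the result.
\end{proof}

\section{Some examples and a counterexample}\label{secex}

We first evaluate condition (c) of Theorem \ref{main} for $p\ne q$ and $w=1/v_{s_1,s_2}$. Since $K_r^\pm(w)\ge\sup w$, it is always necessary that $s_1,s_2\ge0$, and we assume this from now on. We shall use the inequality $X^aY^b\le X^{a+b}+Y^{a+b}$, valid for $X,Y>0$ and $a,b\ge0$.

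\begin{example}\label{exgrowth}
Suppose that \eqref{growth} holds. By (H2), the map $n\mapsto\xi_{0,n}$ has bounded fibres. If $\theta=0$, then $W(\mu,n)=0$ unless $|\mu-\xi_{0,n}|\le C$. So each row and each column of $W$ has a bounded number of non-zero entries, and no decay is needed. If $0<\theta\le1$, then
\[
W(\mu,n)\lesssim\la\mu-\xi_{0,n}\ra^{-s_1/\theta}\la n\ra^{-s_2}.
\]
Hence $K_r^+(w)<\infty$ if $s_1/\theta>d/r$, and $K_r^-(w)<\infty$ if $s_1/\theta+s_2>d/r$. These are the conditions \eqref{GZ}, now for all $0<p,q\le\infty$.
\end{example}

\begin{example}
Let $s_1=s>0$ and $s_2=0$. Let $\mathcal N_n(R)$ be the number of distinct points $\xi_{k,n}$ with $\la k\ra\le R$. From $t^{-sr}=sr\int_t^\infty R^{-sr-1}dR$ we get
\[
K_r^+(w)^r=sr\,\sup_n\int_1^\infty\frac{\mathcal N_n(R)}{R^{sr+1}}\,dR.
\]
So for $q<p$ the required decay is governed by the volume growth of the image of $x\mapsto\nabla_x\Phi(x,\eta)$, whereas \eqref{growth} only records its diameter.
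\end{example}

\begin{proposition}\label{quadratic}
Let $\Phi=\frac12Ax\cdot x+x\cdot B\eta+\frac12C\eta\cdot\eta$, with real matrices, $A$ and $C$ symmetric, $B$ invertible, and $\kappa=\operatorname{rank}A\ge1$. For $m=v_{s_1,s_2}$, the conditions of Theorem \ref{main} hold if and only if
\[
s_1>\kappa/r\quad\text{when }q<p,\qquad s_1+s_2>\kappa/r\quad\text{when }p<q.
\]
\end{proposition}

\begin{proof}
Here $\xi_{k,n}=\lfloor Ak+Bn\rfloor$. Hence $W(\mu,n)\lesssim\la\mu-Bn\ra^{-s_1}\la n\ra^{-s_2}$, and $W(\mu,n)=0$ unless $\mu-Bn$ is within distance $\sqrt d$ of the range of $A$. So each row and each column of $W$ is supported within a fixed distance of an affine subspace of dimension $\kappa$. Over the lattice points of such a set, the sum of $\la\cdot-z\ra^{-a}$ is bounded, uniformly in $z$ and in the subspace, if $a>\kappa$. This proves sufficiency.

For necessity, let $\Gamma$ be the lattice generated by $\kappa$ coordinate vectors on whose span $A$ is injective. The map $k\mapsto\xi_{k,0}$ has bounded fibres on $\Gamma$, so
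\[
K_r^+(w)^r\gtrsim\sum_{k\in\Gamma}\la k\ra^{-s_1r}.
\]
The map $n(k)=\lfloor-B^{-1}Ak\rfloor$ also has bounded fibres on $\Gamma$, and $\la n(k)\ra\asymp\la k\ra$ there. As $\xi_{k,n(k)}$ takes only finitely many values,
\[
K_r^-(w)^r\gtrsim\sum_{k\in\Gamma}\la k\ra^{-(s_1+s_2)r}.\qedhere
\]
\end{proof}

In the next example equality is allowed in the threshold, and decay in $\eta$ alone suffices for both signs of $1/p-1/q$.

\begin{example}\label{exequal}
Let $\chi\in C_c^\infty(\R^d)$ be real, with $\chi(x)=|x|^2/2$ for $|x|\le1$, and let
\[
\Phi(x,\eta)=x\cdot\eta+c\,\la\eta\ra^2\chi(x/\la\eta\ra),\qquad 0<c<1.
\]
The second term is the restriction to $t=1$ of a function of $(x,\eta,t)$ which is homogeneous of degree $2$ and smooth away from the origin. So $\Phi$ is tame for small $c$. For small $c$ we also have
\[
|\nabla_x\Phi-\eta|\le\tfrac12\min\{|x|,\la\eta\ra\},\qquad\nabla_x\Phi=\eta+cx\quad\text{if }|x|\le\la\eta\ra.
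\]
It follows that $W(\mu,n)\lesssim\la\mu-n\ra^{-s_1}\la n\ra^{-s_2}$, and that $W(\mu,n)=0$ unless $\la\mu\ra\asymp\la n\ra$. The reverse estimate holds when $|n|$ is large and $|\mu-n|\le c\la n\ra/2$, as we see by choosing $k$ with $\lfloor ck\rfloor=\mu-n$. Hence each of $K_r^\pm(w)$ is finite if and only if
\[
\sup_{R\ge1}\ R^{-s_2r}\sum_{j\in\Z^d,\ |j|\le R}\la j\ra^{-s_1r}<\infty.
\]
For this phase and all $p\ne q$, the exact condition is therefore
\[
s_1+s_2\ge d/r,\qquad(s_1,s_2)\neq(d/r,0).
\]
\end{example}

We end by showing that the case $r=r_\pm$ of Theorem \ref{single} cannot be decided from $|\sigma|$.

\begin{proposition}\label{critical}
Let $d=1$ and $\Phi=x\eta+x^2/2$. There are $\sigma_0,\sigma_1\in S^0_{0,0}$ with $|\sigma_0|=|\sigma_1|$ such that $T_{\Phi,\sigma_0}$ is bounded on $M^{\infty,1}$ and $T_{\Phi,\sigma_1}$ is not.
\end{proposition}

\begin{proof}
Let $0\ne\gamma\in C_c^\infty((-1,1))$. For $l\ge3$ put $k_l=4^l$, $J_l=\log^2l$ and $a_l=1/(l\log^2l)$. Define
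\[
\sigma_0(x)=\sum_la_l\gamma(x-k_l),\qquad\sigma_1(x)=\sum_la_l\gamma(x-k_l)e^{i\pi(J_l-1)(x-k_l)^2}.
\]
They have the same modulus, and they belong to $S^0_{0,0}$ because $a_lJ_l^N$ is bounded for every $N$. Write $\gamma^{(J)}(x)=\gamma(x)e^{i\pi Jx^2}$. As the $k_l$ are even, the two operators are the multiplications by
\[
U_0=\sum_la_l\,\pi(k_l,k_l)\gamma^{(1)},\qquad U_1=\sum_la_l\,\pi(k_l,k_l)\gamma^{(J_l)}.
\]
Since $\sum a_l<\infty$, we have $U_0\in M^{\infty,1}$. So $T_{\Phi,\sigma_0}$ is bounded, by Lemma \ref{symbols}$(c)$.

Let $\Gamma_J$ be the Fourier transform of $\gamma^{(J)}$, for $J\geq1$. The Fourier transform of $e^{i\pi Jx^2}$ has modulus $J^{-1/2}$, so $\|\Gamma_J\|_\infty\lesssim J^{-1/2}$. Moreover $\|\Gamma_J\|_2=\|\gamma\|_2$ and $\|\xi\,\Gamma_J\|_2\lesssim J$. Hence, for a suitable $C$, at least half of $\|\Gamma_J\|_2^2$ comes from $|\xi|\le CJ$, and
\[
\int_{|\xi|\le CJ}|\Gamma_J(\xi)|\,d\xi\gtrsim J^{1/2}.
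\]
Take a window $g\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. The Schwartz functions $f_L=g(\cdot/L)$, $L\geq1$, are bounded in $M^{\infty,1}$ by Lemma \ref{symbols}$(b)$. If $k_l+1\le L$, then
\[
|V_g(U_1f_L)(k_l,\xi)|=a_l|\Gamma_{J_l}(\xi-k_l)|.
\]
The intervals $|\xi-k_l|\le CJ_l$ are pairwise disjoint for $l\ge l_0$. Therefore
\[
\|U_1f_L\|_{M^{\infty,1}}\gtrsim\sum_{l\ge l_0,\ k_l+1\le L}a_lJ_l^{1/2}=\sum_{l\ge l_0,\ k_l+1\le L}\frac1{l\log l},
\]
which tends to infinity with $L$.
\end{proof}

\end{document}
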